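\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\Sph}{\mathbb{S}^{2n+1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conto}{\mathrm{Cont}_0}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Contact non-squeezing at large scale in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two symplectic balls in $\CP^n$ and their lifts to the contact lens space $L_k^{2n+1}$, $k\geq2$, whose fibers have length $2\pi/k$. We prove that the lift of the larger ball cannot be contactly squeezed inside the lift of the smaller one, provided the former has capacity greater than $2\pi/k$ and the latter at most $2\pi-2\pi/(nk)$. This removes from a theorem of Arlove both the assumption that a multiple of $2\pi/k$ separates the capacities and the assumption that the smaller ball can be enlarged. For $n\geq2$ the threshold $2\pi/k$ is optimal. The obstructions are two non-discrete contact capacities, which measure divisibility at large primes in circle-equivariant cohomology.
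\end{abstract}

\maketitle

\section{Introduction}

In $\R^{2n}\times\R/\Z$, $n\geq2$, the contact squeezing problem for prequantized balls was solved in two stages. Eliashberg, Kim and Polterovich \cite{EKP} showed that squeezing is possible for balls of capacity less than $1$, and impossible when an integer separates the two capacities (see also \cite{San}). About ten years later Chiu \cite{Chiu} and Fraser \cite{Fra} showed that above the threshold $1$ no such integer is needed (see also \cite{FSZ}).

For lens spaces, non-squeezing across a multiple of the fiber length was proved by Arlove \cite{Arl}. In this paper we prove a counterpart of the theorem of Chiu and Fraser in these closed manifolds, for arbitrarily embedded balls, together with the matching squeezing result.

\subsection{Non-squeezing at large scale}
We keep the notation of \cite{Arl}. Fix integers $n\geq1$ and $k\geq2$. The unit sphere $\Sph\subset\C^{n+1}$ carries the contact form $\alpha_1=\sum(x_j\ud y_j-y_j\ud x_j)$. It descends to a contact form $\alpha_k$ on the quotient $L_k^{2n+1}$ by the $k$th roots of unity. Let $\pi_k:L_k^{2n+1}\to\CP^n$ be the projection and $\omega$ the symplectic form with $\pi_k^*\omega=\ud\alpha_k$. The fibers of $\pi_k$ have length $2\pi/k$, and projective lines have area $2\pi$.

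Let $\B^{2n}(a)\subset(\R^{2n},\omega_0)$ be the open ball of radius $a$. Given a symplectic embedding $\Psi:\B^{2n}(R)\hookrightarrow\CP^n$ and $a\leq R$, we put
\[B_k(a):=\pi_k^{-1}\big(\Psi(\B^{2n}(a))\big).\]
Comparing volumes gives $\pi R^2\leq2\pi$. We say that $U_1\subset L_k^{2n+1}$ can be \emph{contactly squeezed} inside $U_2$ if $\psi(U_1)\subset U_2$ for some $\psi$ in the identity component $\conto(L_k^{2n+1})$ of the contactomorphism group.

\begin{thm}\label{thm:main}
Let $\Psi_i:\B^{2n}(a_i)\hookrightarrow\CP^n$, $i=1,2$, be any two symplectic embeddings, and let $B_k^i(a_i)\subset L_k^{2n+1}$ be the lifts of their images. If
\[\pi a_1^2>\max\Big\{\pi a_2^2,\ \frac{2\pi}{k}\Big\}\qquad\text{and}\qquad \pi a_2^2\leq 2\pi-\frac{2\pi}{nk},\]
then $B_k^1(a_1)$ cannot be contactly squeezed inside $B_k^2(a_2)$.
\end{thm}

\begin{rem}\
\begin{enumerate}
\item In \cite[Thm 1.1]{Arl} the same conclusion is reached under two assumptions. The first is that $\pi a_1^2>2\pi j/k\geq\pi a_2^2$ for some integer $j$. The second is that $\Psi_2$ extends to a ball of radius $\lambda a_2$ with $\lambda>\sqrt3$, which forces $\pi a_2^2<2\pi/3$. The first assumption alone gives $1\leq j\leq k-1$, and so implies our hypotheses. In particular one can take $\lambda=1$, which answers the question raised in \cite[Rem. 1.2]{Arl}.
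\item After rescaling, the lift to $\R^{2n}\times\R/\Z$ of the ball of capacity $k$ is an open subset of $L_k^{2n+1}$. Taking $k$ large, Theorem \ref{thm:main} therefore contains the theorem of Chiu and Fraser for compactly supported isotopies. We do not use their theorem.
\end{enumerate}
\end{rem}

\subsection{Squeezing at small scale}
The threshold $2\pi/k$ cannot be lowered.

\begin{thm}\label{thm:squeezing}
Let $n\geq2$, let $\Psi:\B^{2n}(R)\hookrightarrow\CP^n$ be a symplectic embedding, and suppose that $\pi a_1^2<2\pi/k<\pi R^2$. Then for every $a_2\in(0,R]$, the set $B_k(a_1)$ can be contactly squeezed inside $B_k(a_2)$ by an isotopy supported in $B_k(R)$.
\end{thm}

In $\R^{2n}\times\R/\Z$, and without the condition on the support, this is \cite[Thm 1.3]{EKP}. Controlling the support is what makes the squeezing fit in every lens space.

\begin{cor}
Let $n\geq2$, let $\Psi:\B^{2n}(R)\hookrightarrow\CP^n$ be a symplectic embedding with $\pi R^2>2\pi/k$, and let $0<a_2<a_1\leq R$ with $\pi a_2^2\leq2\pi-\frac{2\pi}{nk}$. Then $B_k(a_1)$ can be contactly squeezed inside $B_k(a_2)$ if and only if $\pi a_1^2<2\pi/k$.
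\end{cor}

\begin{proof}
Only the case $\pi a_1^2=2\pi/k$ remains. Fix $a_2'\in(a_2,a_1)$. A squeezing would send the closure of $B_k(a_1)$ into $B_k(a_2')$, hence also $B_k(a_1')$ for some $a_1'>a_1$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\subsection{Discussion}
The capacity used in \cite{Arl} comes from the spectral selectors of \cite{AAS}, and so from Givental's non-linear Maslov index \cite{Giv,GKPS}, of which a Floer theoretic version is given in \cite{CKZ}. It is a contact invariant after rounding up to a multiple of $2\pi/k$. Our capacities need no rounding.

Like Givental, we study the cone on which a homogeneous function has a given sign. Our function is the action of paths in $\C^{n+1}$ that close up to multiplication by $e^{2\pi i/k}$. As in \cite{Vit,EH}, we let a circle act by time translation. The idea of letting a prime tend to infinity is due to Chiu and Fraser, and it was used to define capacities in $\R^{2n}\times\R/\Z$ by Zhang \cite{Zha}. Here the primes enter through divisibility in integral cohomology, somewhat as in the work of Ganatra and Siegel on Liouville embeddings \cite{GS}.

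Theorem \ref{thm:main} falls short of the whole large scale range: we do not know what happens when \emph{both} capacities exceed $2\pi-\frac{2\pi}{nk}$. The last step of Section \ref{sec:upper} shows where this bound is needed. We also do not treat small balls when $n=1$, nor the other prequantizations of \cite{Arl}. For the latter, the survey \cite{Ulj} reports work in progress by Albers--Shelukhin--Zapolsky and by Dimitroglou Rizell--Sullivan.

\subsection*{Organization of the paper}
Section \ref{sec:action} introduces the action functionals. In Section \ref{sec:capacities} we define the capacities, state their properties and deduce Theorem \ref{thm:main}. Section \ref{sec:vanishing} contains a vanishing result needed for very large balls. In Section \ref{sec:radial} we compute the cohomology attached to radial Hamiltonians, and in Section \ref{sec:estimates} we use it to estimate the capacities. Theorem \ref{thm:squeezing} is proved in Section \ref{sec:squeezing}.

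\section{Truncated action functionals}\label{sec:action}

\subsection{Conventions and definitions}
Put $E:=\C^{n+1}$, and let $X$ be $E$ or $E\oplus E$. A \emph{Hamiltonian} on $X$ is a function $H_t(z)$, $t\in\R/2\pi\Z$, positively homogeneous of degree $2$ in $z$, whose gradient $\nabla H_t(z)$ is continuous in $(t,z)$ and uniformly Lipschitz in $z$. Its flow is that of $\dot z=\frac i2\nabla H_t(z)$, and $\phi_H$ is the time $2\pi$ map. We call $H$ \emph{regular} if $\phi_H$ fixes only $0$. In a \emph{family} $(H^s)$, with $s$ in a compact interval, we require $\nabla H_t^s$ and $\partial_sH^s_t$ to be continuous in all variables and locally Lipschitz in $z$, uniformly in $(s,t)$.

We identify a function on $\Sph$ or on $L_k^{2n+1}$ with its homogeneous extension to $E$. Smooth functions thus give Hamiltonians, and a constant $c$ stands for $c|z|^2$, with flow $e^{ict}$. If a smooth function is \emph{Hopf invariant}, i.e. pulled back from $\CP^n$, its flow preserves $\Sph$ and restricts there to its $\alpha_1$-contact flow.

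Let $V_N=V_N(X)$ be the space of loops $z(t)=\sum_{-N<m\leq N}z_me^{imt}$ in $X$, with norm $\|z\|^2=\sum|z_m|^2$. We set
\[\cA_H(z):=\sum_m m|z_m|^2-\frac1{2\pi}\int_0^{2\pi}H_t(z(t))\,\ud t,\qquad P(H):=\{z\in V_N\mid\cA_H(z)>0\}.\]
If $\Gamma$ is a compact group of linear isometries preserving $\cA_H$, we consider the Borel and the ordinary cohomology groups
\[M_\Gamma(H):=H_\Gamma^*(V_N,P(H);\Z),\qquad M_\Q(H):=H^*(V_N,P(H);\Q).\]
They depend on $N$. An inequality $H\leq K$ gives $P(K)\subset P(H)$, and hence \emph{continuation maps} $M_\Gamma(H)\to M_\Gamma(K)$ and $M_\Q(H)\to M_\Q(K)$. By \emph{degree} we always mean half the cohomological degree.

The torus $T:=(\R/2\pi\Z)^2$ acts on $V_N$ by $z(t)\mapsto e^{i\theta_1}z(t+\theta_2)$. We write $\cR:=H^*(BT;\Z)=\Z[x,y]$, so that the weight of the $m$th Fourier mode is
\[w_m:=x+my.\]
The $w_m$ are pairwise non-associate primes of $\cR$. For the circle $T_k:=\{(\theta,k\theta)\}\subset T$ we have $H^*(BT_k;\Z)=\cR/(y-kx)=\Z[u]$, and $w_m$ restricts to $\kappa_mu$, where
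\[\kappa_m:=1+km.\]
For a constant $c\notin\Z$, the pair $(V_N,P(c))$ deformation retracts onto $(W,W\setminus0)$, where $W$ is the sum of the modes $m>c$. So $M_T(c)$, $M_{T_k}(c)$ and $M_\Q(c)$ are freely generated by the Thom class of $W$.

\subsection{Invariance}

\begin{lem}\label{lem:compact}
Let $(H^s)$ be a family, $s_\nu\to s$ and $N_\nu\to\infty$. Let $z_\nu\in V_{N_\nu}$ be a critical point of $\cA_{H^{s_\nu}}$ of norm $1$. Then a subsequence of $(z_\nu)$ converges uniformly to a non-zero $2\pi$-periodic orbit of $H^s$.
\end{lem}

\begin{proof}
Being critical means that $-i\dot z_\nu$ is the $L^2$-projection of $\frac12\nabla H^{s_\nu}_t(z_\nu)$ to $V_{N_\nu}$. Hence $(z_\nu)$ is bounded in $W^{1,2}$, and a subsequence converges uniformly to a loop $z$ of norm $1$. Passing to the limit in each Fourier coefficient gives $-i\dot z=\frac12\nabla H_t^s(z)$.
\end{proof}

\begin{lem}\label{lem:invariance}
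Let $H^s\leq K^s$, $s\in[0,1]$, be two families of regular Hamiltonians whose functionals are $\Gamma$-invariant. For $N$ large there are isomorphisms of graded modules $M_\Gamma(H^0)\cong M_\Gamma(H^1)$ and $M_\Gamma(K^0)\cong M_\Gamma(K^1)$ that intertwine the continuation maps. The isomorphism of a constant family is the identity. The same holds for $M_\Q$.
\end{lem}

\begin{proof}
Let $f_s$ be the restriction of $\cA_{H^s}$ to the unit sphere of $V_N$. By Euler's identity, a critical point of $f_s$ with value $0$ is a critical point of $\cA_{H^s}$. By Lemma \ref{lem:compact} there is none for $N$ large. So we can choose a cutoff function $\beta$, equal to $1$ near $0$, such that $\nabla f_s\neq0$ wherever $f_s\in\operatorname{supp}\beta$. Along the flow of the Lipschitz vector field
\[-\beta(f_s)\,(\partial_sf_s)\,\nabla f_s/\|\nabla f_s\|^2\]
the sign of $f_s$ does not change. Extending this flow radially gives an equivariant isotopy $\Theta^H_s$ of $V_N$ with $\Theta_s^H(P(H^0))=P(H^s)$. Define $\Theta_s^K$ likewise. The maps $(\Theta_s^H)^{-1}\Theta_s^K:(V_N,P(K^0))\to(V_N,P(H^0))$ form a homotopy starting at the inclusion, which proves the lemma.
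\end{proof}

In particular, the continuation map along an increasing family of regular Hamiltonians is an isomorphism for $N$ large.

\section{Contact capacities in lens spaces}\label{sec:capacities}

To a smooth function $h\geq0$ on $L_k^{2n+1}$ we associate the Hamiltonian
\[h^\sharp_t(z):=h(e^{it/k}z)-|z|^2/k .\]
Its functional is $T_k$-invariant, and $\phi_{h^\sharp}=e^{-2\pi i/k}\phi_h$. We call $h$ \emph{admissible} if $h^\sharp$ is regular. The zero function is admissible because $k\geq2$. We denote by $\one\in M_{T_k}(h^\sharp)$ the image of the Thom class of $M_{T_k}(0^\sharp)$ under continuation.

Let $p$ be a prime and $\Z_{(p)}$ the ring of rational numbers with denominator prime to $p$. Letting $u$ act on $\Z_{(p)}$ as $1$, we set
\[A(h):=M_{T_k}(h^\sharp)\otimes_{\Z[u]}\Z_{(p)}.\]
For $d\in\Z$, let $A^d(h)\subset A(h)$ be the $\Z_{(p)}$-span of the classes of degree $\deg\one+d$. These submodules increase with $d$. Define
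\begin{align*}
\nu_p^+(h)&:=\limsup_{N\to\infty,\ N\text{ even}}\ \inf\{d\mid\one\in pA^d(h)\},\\
\nu_p^-(h)&:=\limsup_{N\to\infty,\ N\text{ even}}\ \inf\{d\mid\one\in A^d(h)\}.
\end{align*}
Continuation preserves $\one$, so $h\leq h'$ implies $\nu_p^\pm(h')\leq\nu_p^\pm(h)$. For an open set $U\subset L_k^{2n+1}$ we put
\[\nu_p^\pm(U):=\inf_f\,\sup_{h>f}\nu_p^\pm(h),\qquad
C_k^\pm(U):=-\limsup_{\substack{p\to\infty\\ p\equiv\pm1\ (\mathrm{mod}\ k)}}\frac kp\,\nu_p^\pm(U)\in[-\infty,+\infty].\]
Here $f$ ranges over the continuous functions $f\geq0$ with compact support in $U$, and $h$ over the admissible functions. Both sets of primes are infinite by Dirichlet's theorem.

\begin{thm}\label{thm:capacity}
Let $U,U'\subset L_k^{2n+1}$ be open, let $\Psi:\B^{2n}(a)\hookrightarrow\CP^n$ be a symplectic embedding, and put $\sigma:=a^2/2$.
\begin{enumerate}
\item (monotonicity) If $U\subset U'$, then $C_k^\pm(U)\leq C_k^\pm(U')$.
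\item (invariance) $C_k^\pm(\psi(U))=C_k^\pm(U)$ for every $\psi\in\conto(L_k^{2n+1})$.
\item (lower bounds)
\begin{align*}
C_k^+(B_k(a))&\geq n+1-\tfrac n\sigma&&\text{if }\sigma>\tfrac1k,\\
C_k^-(B_k(a))&\geq\tfrac1{1-\sigma}-n-1&&\text{if }\tfrac n{n+1}<\sigma<1.
\end{align*}
\item (upper bounds)
\begin{align*}
C_k^+(B_k(a))&\leq n+1-\tfrac n\sigma&&\text{if }\sigma\leq\tfrac n{n+1},\\
C_k^-(B_k(a))&\leq\tfrac1{1-\sigma}-n-1&&\text{if }\tfrac n{n+1}<\sigma\leq1-\tfrac1{nk}.
\end{align*}
\end{enumerate}
\end{thm}

Monotonicity is immediate. For the invariance, lift a contact isotopy ending at $\psi$ to an isotopy $\hat\psi_s$ of homogeneous, $\Z_k$-equivariant symplectomorphisms of $E\setminus0$. Let $h$ be admissible and $h_s:=h\circ\hat\psi_s^{-1}$. Then $\phi_{h_s^\sharp}=\hat\psi_s\phi_{h^\sharp}\hat\psi_s^{-1}$, so every $h_s$ is admissible. Lemma \ref{lem:invariance}, applied to $0^\sharp\leq h_s^\sharp$, gives $\nu_p^\pm(h_1)=\nu_p^\pm(h)$. Composition with $\hat\psi_1^{-1}$ preserves inequalities between functions and moves supports by $\psi$. Hence $\nu_p^\pm(\psi(U))=\nu_p^\pm(U)$.

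The estimates (3) and (4) are proved in Section \ref{sec:estimates}. They imply the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\sigma_i:=a_i^2/2$, so that $\sigma_1>\max\{\sigma_2,1/k\}$ and $\sigma_2\leq1-\frac1{nk}$. Decreasing $a_1$ slightly, we may assume $\sigma_1<1$. If $\sigma_2\leq\frac n{n+1}$, then
\[C_k^+(B_k^1(a_1))\geq n+1-\tfrac n{\sigma_1}>n+1-\tfrac n{\sigma_2}\geq C_k^+(B_k^2(a_2)).\]
If $\sigma_2>\frac n{n+1}$, then
\[C_k^-(B_k^1(a_1))\geq\tfrac1{1-\sigma_1}-n-1>\tfrac1{1-\sigma_2}-n-1\geq C_k^-(B_k^2(a_2)).\]
In both cases monotonicity and invariance rule out a squeezing.
\end{proof}

\section{Vanishing of continuation maps}\label{sec:vanishing}

In symplectic homology, the pair-of-pants product shows that once the unit dies, every class dies after the same delay (see for instance \cite{GiS}). We prove a version of this principle in our setting. It is used only for $C_k^-$.

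\begin{prop}\label{prop:vanishing}
Let $K$ and $G>0$ be smooth, Hopf invariant, Poisson commuting functions such that $K$, $G$ and $K+G$ are regular. Suppose that for every small constant $\varepsilon>0$ the map $M_\Q(\varepsilon)\to M_\Q(G)$ vanishes for $N$ large. Then $M_\Q(K)\to M_\Q(K+G)$ vanishes for $N$ large and even.
\end{prop}

\begin{proof}
Choose $0<\varepsilon<\min G$ so small that $\beta:=2\pi\varepsilon$ satisfies $\beta\leq\pi/3$ and
\begin{equation}\label{eq:gap}
|\phi_K(z)-z|>2\beta|z|\qquad\text{for all }z\neq0.
\end{equation}
Then $K+\varepsilon$ is regular. Put $G_0:=\varepsilon$ and $G_1:=G$. We call a pair of Hamiltonians $H_0\leq H_1$ \emph{null} if $M_\Q(H_0)\to M_\Q(H_1)$ vanishes for $N$ large.

\medskip\noindent\textbf{Step 1: The direct sum.}
On $E\oplus E$ consider $(K\oplus G_j)(z_1,z_2):=K(z_1)+G_j(z_2)$. The inclusion
\[P(K\oplus G_j)\subset \big(P(K)\times V_N(E)\big)\cup\big(V_N(E)\times P(G_j)\big)\]
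is an isomorphism in cohomology (compare \cite{Giv}). Indeed, the part of $P(K\oplus G_j)$ lying in the first set on the right retracts onto $P(K)\times0$ by scaling the second variable. The symmetric statement holds for the second set, and the intersection $P(K)\times P(G_j)$ lies in $P(K\oplus G_j)$. The claim follows from the Mayer--Vietoris sequence.

By the K\"unneth formula, $M_\Q(K\oplus G_j)=M_\Q(K)\otimes M_\Q(G_j)$, compatibly with continuation. So the pair $(K\oplus G_j)_{j=0,1}$ is null.

\medskip\noindent\textbf{Step 2: Coupling the two factors.}
Write $Z_\pm:=(z_1\pm z_2)/\sqrt2$. The flow $U_\vartheta$ of $|Z_-|^2$ fixes $Z_+$ and multiplies $Z_-$ by $e^{i\vartheta}$, so $U_\pi$ exchanges the factors. Let $\mu\geq0$ be a smooth function supported in $(0,\pi)$ with integral $2\pi$. For a smooth $\theta:[0,2\pi]\to\R$ with $\theta(0)=0$ and $\theta'(0)=\theta'(2\pi)$, set
\[F_j^\theta:=\theta'(t)|Z_-|^2+\mu(t)\,(K\oplus G_j)\circ U_{-\theta(t)}.\]
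Then $F_0^\theta\leq F_1^\theta$, and the time $2\pi$ map of $F_j^\theta$ is $U_{\theta(2\pi)}\circ(\phi_K\times\phi_{G_j})$. Deforming the constant $1$ linearly to $\mu$, we see from Step 1 and Lemma \ref{lem:invariance} that the pair $(F_j^0)$ is null.

Fix a non-decreasing $\theta$ as above with $\theta=0$ on $[0,\pi]$ and $\theta(2\pi)=\pi$. Then $F_j^{s\theta}$ increases with $s\in[0,1]$. We claim that every $F_0^{s\theta}$ is regular. With $\vartheta=s\pi$, a fixed point satisfies $U_\vartheta(\phi_K(z_1),e^{i\beta}z_2)=(z_1,z_2)$, that is,
\[\phi_K(z_1)-z_1=(1-e^{i\beta})z_2,\qquad i\sin\tfrac\vartheta2\ z_1=\big(e^{i(\vartheta/2+\beta)}-\cos\tfrac\vartheta2\big)z_2.\]
The last coefficient has imaginary part $\sin(\frac\vartheta2+\beta)$, which is positive and at least $\frac12\sin\frac\vartheta2$. Hence $|z_2|\leq2|z_1|$. The first equation and \eqref{eq:gap} then give $z_1=z_2=0$.

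So $M_\Q(F_0^0)\to M_\Q(F_0^\theta)$ is an isomorphism for $N$ large. Its composition with $M_\Q(F_0^\theta)\to M_\Q(F_1^\theta)$ factors through the zero map $M_\Q(F_0^0)\to M_\Q(F_1^0)$. Therefore the pair $(F_j^\theta)$ is null.

Now deform $\theta$ linearly to $t/2$. The time $2\pi$ maps stay equal to $U_\pi\circ(\phi_K\times\phi_{G_j})$. Their fixed points correspond to those of $\phi_{G_j}\phi_K=\phi_{K+G_j}$, so regularity is preserved. Hence the pair $(F_j^{t/2})$ is null.

\medskip\noindent\textbf{Step 3: Unfolding.}
The formula
\[\zeta(t):=\big(Z_+(2t)+e^{-it}Z_-(2t)\big)/\sqrt2\]
defines a linear isomorphism $Z\mapsto\zeta$ from $V_N(E\oplus E)$ to $V_{2N}(E)$. It satisfies
\[U_{-t/2}Z(t)=\big(\zeta(\tfrac t2),\zeta(\tfrac t2+\pi)\big),\qquad\sum m|\zeta_m|^2=\sum m|Z_m|^2-\tfrac12\|Z_-\|^2.\]
It therefore carries the functional of $F_j^{t/2}$ to that of $\mu_1(t)K+\mu_1(t-\pi)G_j$, where the periodic function $\mu_1$ equals $2\mu(2t)$ on $[0,\pi]$ and $0$ on $[\pi,2\pi]$. Deform $\mu_1$ linearly to $1$. Since $K$ and $G_j$ commute, the time $2\pi$ map stays equal to $\phi_{K+G_j}$.

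We conclude that $M_\Q(K+\varepsilon)\to M_\Q(K+G)$ vanishes on $V_{2N}(E)$ for $N$ large. The map of the statement factors through it.
\end{proof}

\section{Radial Hamiltonians}\label{sec:radial}

Fix a symplectic embedding $\Psi:\B^{2n}(a)\hookrightarrow\CP^n$, put $\sigma=a^2/2$, and write $z=(z^0,z')\in\C\times\C^n$. Any two germs of symplectic embeddings are related by a Hamiltonian isotopy, and such an isotopy lifts to a contact isotopy of $L_k^{2n+1}$. By Theorem \ref{thm:capacity}(2) we may thus assume that near the origin $\Psi$ agrees with the standard embedding
\[v\mapsto\big[\sqrt{1-|v|^2/2}:v/\sqrt2\big].\]
The preimage of the ball in $\Sph$ has coordinates $(v,\theta)\in\B^{2n}(a)\times\R/2\pi\Z$ in which $\alpha_1=\ud\theta+\lambda_0$, where $\lambda_0=\frac12\sum(x_j\ud y_j-y_j\ud x_j)$. The function $\rho:=|v|^2/2$ equals $|z'|^2$ near the \emph{core} $\{z'=0\}$.

Fix an irrational $\tau\in(0,\sigma)$. For $0<\delta<\tau/2$, let $\chi$ be a smooth convex function with $\chi(r)=\delta$ for $r\leq\delta/2$ and $\chi(r)=r$ for $r\geq2\delta$. Then $0\leq\chi'\leq1$ and $0\leq\chi(r)-r\chi'(r)\leq\delta$. Define
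\[\eta:=\chi(\tau-\rho),\]
extended by $\delta$ to the whole sphere. This function is smooth, positive and Hopf invariant. Its maximum $\tau$ is attained exactly on the core, and
\begin{equation}\label{eq:eta}
(\tau-\rho)_+\leq\eta\leq(\tau-\rho)_++\delta.
\end{equation}
We call a pair $(c,S)\in\R\times\R_{>0}$ \emph{generic} if $c+S\tau\notin\Z$ and $c+\ell\tau\notin\Z$ for every integer $0\leq\ell\leq S$.

\begin{lem}\label{lem:orbits}
Let $(c,S)$ be generic and $\delta$ small enough. For $0\leq s\leq S$, the non-zero fixed points of $\phi_{c+s\eta}$ lie in $\{z'=0\}$, and they exist only if $c+s\tau\in\Z$. In particular $c+S\eta$ is regular.
\end{lem}

\begin{proof}
The flow of a function $\varphi(\rho)$ is given by $\dot v=i\varphi'(\rho)v$ and $\dot\theta=\varphi(\rho)-\rho\varphi'(\rho)$. For $c+s\eta$, with $r=\tau-\rho$, this reads
\[\dot v=-is\chi'(r)v,\qquad\dot\theta=c+s\chi'(r)\tau+s\big(\chi(r)-r\chi'(r)\big).\]
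At a fixed point off the core, $\ell:=s\chi'(r)\in[0,S]$ is an integer and the interval $c+\ell\tau+[0,S\delta]$ contains an integer. The same holds outside the ball with $\ell=0$. For $\delta$ small this is impossible. On the core, $\dot\theta=c+s\tau$.
\end{proof}

\subsection{Morse theory}
Let $(c,S)$ be generic, $j_0:=\lfloor c\rfloor$ and $J:=\lfloor c+S\tau\rfloor$. Put $s_{j_0}:=0$, and for $j_0<j\leq J$ put $s_j:=(j-c)/\tau\in(0,S)\setminus\Z$. For $j_0\leq j\leq J$ let
\[W_j:=\{z\in V_N\mid z_m^0=0\text{ for }m\leq j,\quad z'_m=0\text{ for }m\leq j-s_j\}.\]
For $N$ large, its Euler class and the degree of that class are
\begin{equation}\label{eq:gamma}
\gamma_j:=\prod_{j<m\leq N}w_m\prod_{j-s_j<m\leq N}w_m^n,\qquad\deg\gamma_j=(n+1)(N-j)+n\lceil s_j\rceil .
\end{equation}
For $j>j_0$, the prime $w_j$ divides $\gamma_j$ exactly $n$ times.

\begin{prop}\label{prop:morse}
For $\delta$ small and $N$ large, the map $M_T(c+S\eta)\to H_T^*(V_N)=\cR$ is injective. Its image $I=I(c+S\eta)$ has homogeneous generators $g_{j_0},\dots,g_J$ with $\deg g_j=\deg\gamma_j$, where $g_{j_0}=\gamma_{j_0}$ comes from the Thom class of $M_T(c)$. The ideal $I_j:=(g_{j_0},\dots,g_j)$ is the image of $M_T(c+s\eta)$ for $s$ slightly larger than $s_j$. For $j>j_0$,
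\begin{equation}\label{eq:relations}
w_jg_j\in I_{j-1},\qquad I_{j-1}\subset(w_j^{n+1}),\qquad g_j\equiv\gamma_j\mod w_j^{n+1}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Critical points.}
On the unit sphere of $V_N$ consider the $T$-invariant function
\[F(z):=\cA_c(z)\Big/\frac1{2\pi}\int_0^{2\pi}\eta(z(t))\,\ud t.\]
Then $P(c+s\eta)$ is the cone over $\{F>s\}$, and the critical points of $F$ with value $s$ are the critical points of $\cA_{c+s\eta}$ of norm $1$.

Let $O\subset\{z^0\neq0\}$ be an open cone containing the core, on which $\eta=\tau|z|^2-|z'|^2$. By Lemmas \ref{lem:compact} and \ref{lem:orbits}, for $N$ large every critical point of $F$ with value in $[0,S]$ is a loop in $O$. On the open set of loops in $O$,
\begin{equation}\label{eq:hermitian}
\cA_{c+s\eta}(z)=\sum_m\Big((m-c-s\tau)|z^0_m|^2+(m-c-s\tau+s)|z'_m|^2\Big).
\end{equation}
Since $z^0\neq0$ and $s_j\notin\Z$, these critical points form exactly the circles
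\[C_j:=\{(e^{i(\theta+jt)},0)\mid\theta\in\R\},\qquad F(C_j)=s_j,\qquad j_0<j\leq J.\]
By \eqref{eq:hermitian}, each $C_j$ is a non-degenerate critical manifold with positive normal bundle $C_j\times W_j$.

\medskip\noindent\textbf{Step 2: The filtration.}
Put $P_j:=P(c+s_j\eta)$. The inclusion $P(c+s\eta)\subset P_j$ is an equivariant homotopy equivalence whenever $(s_j,s]$ contains no critical value. Let $D_j$ be a small tubular neighborhood of $C_j$ in the unit sphere of $\C C_j\oplus W_j$. By equivariant Morse--Bott theory \cite{Was}, the restriction
\[H_T^*(P_{j-1},P_j)\to H_T^*(D_j,D_j\setminus C_j)\]
is an isomorphism. The usual proof applies, because $F$ has a Lipschitz gradient and is smooth near $C_j$. The target is freely generated over $H_T^*(C_j)=\cR/(w_j)$ by the Thom class of $W_j$.

By induction on $j$, all the groups in the exact sequence of $(V_N,P_{j-1},P_j)$ vanish in odd cohomological degree. We obtain short exact sequences
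\begin{equation}\label{eq:ses}
0\to H_T^*(V_N,P_{j-1})\to H_T^*(V_N,P_j)\to\cR/(w_j)\to0.
\end{equation}
Let $\tilde g_j$ be a homogeneous lift of the Thom class, and $g_j$ its image in $\cR$. It remains to prove the last two relations of \eqref{eq:relations} and the injectivity.

\medskip\noindent\textbf{Step 3: Restriction to one Fourier mode.}
Let $\Sigma_j:=\{\xi e^{ijt}\mid\xi\in\Sph\}$, so that $H^*_T(\Sigma_j)=\cR/(w_j^{n+1})$. On $\Sigma_j$ we have $F=(j-c)/\eta(\xi)$. Hence $\Sigma_j\subset P_{j-1}$ and $\Sigma_j\cap P_j=\Sigma_j\setminus C_j$. The first fact gives $I_{j-1}\subset(w_j^{n+1})$.

Moreover $\Sigma_j\subset\C C_j\oplus W_j$. By excision, the restriction of $\tilde g_j$ to $(\Sigma_j,\Sigma_j\setminus C_j)$ is therefore the pullback of the Thom class under the orthogonal projection to $(W_j,W_j\setminus0)$. Its image in $H_T^*(\Sigma_j)$ is the Euler class of $W_j$. This means that $g_j\equiv\gamma_j$ modulo $w_j^{n+1}$.

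Thus $w_j$ divides $g_j$ exactly $n$ times, and for $r\in\cR$,
\begin{equation}\label{eq:annihilator}
rg_j\in I_{j-1}\iff w_j\mid r.
\end{equation}
By \eqref{eq:ses}, an element in the kernel of $H_T^*(V_N,P_j)\to\cR$ must then come from $H_T^*(V_N,P_{j-1})$. Injectivity follows by induction.
\end{proof}

Multiplication by $y-kx$ is injective on $I$. So the Gysin sequences of $T_k\subset T$ and of $\{0\}\subset T_k$ give
\begin{equation}\label{eq:gysin}
\begin{gathered}
M_{T_k}(c+S\eta)=I/(y-kx)I,\\
\ker\big(I\otimes\Q\to M_\Q(c+S\eta)\big)=(x,y)I\otimes\Q.
\end{gathered}
\end{equation}

\subsection{Very large balls}
The generators $g_j$ might a priori depend on $\Psi$. For very large balls they do not.

\begin{prop}\label{prop:standard}
Suppose that $\tau>\frac n{n+1}$. Then for $\delta$ small and $N$ large and even, one can take $g_j=\gamma_j$ for all $j$ in Proposition \ref{prop:morse}.
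\end{prop}

\begin{proof}
For integers $b$ and $L\geq0$ and a small $\varepsilon>0$, put
\[G:=1-\tau+\varepsilon+\eta,\qquad H_L:=b+LG,\qquad\gamma(b,L):=\prod_{b+L<m\leq N}w_m\prod_{b<m\leq N}w_m^n.\]
Only finitely many pairs $(b,L)$ will be used. We choose $\varepsilon$ small, then $\delta$ small, then $N$ large, to suit all of them.

\medskip\noindent\textbf{Step 1: The generator of lowest degree.}
Let $L\geq1$. The pair $(b+L(1-\tau+\varepsilon),L)$ is generic, so Proposition \ref{prop:morse} applies to $H_L$. In Steps 1 and 2, the symbols $J$, $s_j$, $\gamma_j$, $g_j$ refer to this pair. We have
\[J=b+L,\qquad s_J=L-L\varepsilon/\tau\in(L-1,L),\qquad\gamma_J=\gamma(b,L).\]
For $r\geq1$ we have $s_{J-r}\geq s_J-r/\tau$. So \eqref{eq:gamma} and $\tau>\frac n{n+1}$ give
\[\deg g_{J-r}-\deg g_J\geq r\big(n+1-\tfrac n\tau\big)-\tfrac{nL\varepsilon}\tau>0.\]
Hence $g_J$ alone spans $I(H_L)$ in degree $\deg g_J$.

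\medskip\noindent\textbf{Step 2: We have $g_J=\gamma(b,L)$.}
We argue by induction on $L$, using $\gamma(b,L-1)=w_J\gamma(b,L)$. By the congruence in \eqref{eq:relations}, it suffices to show that $g_J$ and $\gamma(b,L)$ are proportional over $\Q$.

For $L=1$ we have $j_0=b=J-1$. So $w_Jg_J$ is a multiple of $\gamma(b,0)$, of the same degree, and we are done. It also follows that $I(H_1)$ is principal, generated by $\gamma(b,1)$. Take $b=0$. The Gysin sequences show that, for all large $N$, the group $M_\Q(G)$ is concentrated in degree $(n+1)N-1$. The group of a constant in $(0,1)$ is concentrated in degree $(n+1)N$. So $G$ satisfies the hypothesis of Proposition \ref{prop:vanishing}.

Now let $L\geq2$. By induction, $w_J\gamma(b,L)\in I(H_{L-1})$. By Proposition \ref{prop:vanishing} with $K=H_{L-1}$, its image in $M_\Q(H_L)$ is zero. By \eqref{eq:gysin} and Step 1,
\[w_J\gamma(b,L)=\ell(x,y)\,g_J\]
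for a rational linear form $\ell$. The prime $w_J$ divides the left side $n+1$ times and $g_J$ only $n$ times. So $\ell$ is proportional to $w_J$, as required.

\medskip\noindent\textbf{Step 3: Conclusion.}
Return to the pair $(c,S)$ and fix $j>j_0$. With $L:=\lceil s_j\rceil$ and $b:=j-L$ we have $\gamma_j=\gamma(b,L)$. Let $s$ be slightly larger than $s_j$. Both $H_L$ and $c+s\eta$ are affine functions of $\eta\in[0,\tau]$. For $\varepsilon$ small, their values at the two endpoints satisfy
\[j-L\tau+L\varepsilon<c,\qquad j+L\varepsilon<c+s\tau.\]
So $H_L\leq c+s\eta$, and Step 2 gives $\gamma_j\in I_j$. Thus $\gamma_j\in rg_j+I_{j-1}$ for some $r\in\Z$. Reducing modulo $w_j^{n+1}$ gives $r=1$. We may therefore replace $g_j$ by $\gamma_j$.
\end{proof}

\section{Estimation of the contact capacities}\label{sec:estimates}

We apply Section \ref{sec:radial} to $h=S\eta$, for which $h^\sharp=-\frac1k+S\eta$. We always take $S\tau-\frac1k\notin\Z$, $\delta$ small, and $N$ large and even. As $\tau$ is irrational, the pair $(-\frac1k,S)$ is generic. So $h$ is admissible, and $j_0=-1$. Put
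\[\beta:=\tfrac1\tau-1.\]
For $j\geq0$, the condition $m>j-s_j$ reads $\kappa_m>-\beta\kappa_j$. So by \eqref{eq:gamma},
\begin{equation}\label{eq:Q}
w_0\cdots w_j\,\gamma_j=Q_j\,\gamma_{-1},\qquad\text{where }Q_j:=\prod_{m\,:\,-\beta\kappa_j<\kappa_m<0}w_m^n.
\end{equation}
Set $Q_{-1}:=1$, $q_j:=Q_j(1,k)\in\Z$ and $d_j:=\deg\gamma_j-\deg\gamma_{-1}$. Counting factors gives
\begin{equation}\label{eq:degree}
\big|d_j-(n\beta-1)\kappa_j/k\big|\leq n+1\qquad\text{for }j\geq0.
\end{equation}

By \eqref{eq:gysin}, $A(h)=I\otimes_\cR\Z_{(p)}$, where $(x,y)$ acts as $(1,k)$, so that $w_m$ acts as $\kappa_m$. We write $\bar g$ for the image in $A(h)$ of $g\in I$. Then $A^d(h)$ is spanned by the $\bar g_j$ with $d_j\leq d$, and $\one=\bar\gamma_{-1}$. We have $\one\neq0$, because $\gamma_{-1}(1,k)\neq0$. Finally, note that
\begin{equation}\label{eq:slopes}
1-n\beta=n+1-\frac n\tau,\qquad\frac1\beta-n=\frac1{1-\tau}-n-1.
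\end{equation}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:capacity}(3)]
The function $f=S(\tau-\rho)_+$ has compact support in $B_k(a)$. By \eqref{eq:eta}, any admissible function greater than $f$ is greater than $S\eta$ for $\delta$ small. So an upper bound for $\nu_p^\pm(S\eta)$ that holds for all small $\delta$ is an upper bound for $\nu_p^\pm(B_k(a))$.

\medskip\noindent\textbf{Step 1: The capacity $C_k^+$.}
Choose $\tau\in(1/k,\sigma)$, so that $\beta<k-1$. Let $p=\kappa_l$ be a prime congruent to $1$ modulo $k$, and take $S$ so large that $J\geq l$. Since $w_jI_j\subset I_{j-1}$, there is $Q\in\cR$ with
\[w_0\cdots w_l\,g_l=Q\,\gamma_{-1}.\]
By \eqref{eq:relations} and \eqref{eq:Q}, $(Q-Q_l)\gamma_{-1}$ is divisible by $w_l^{n+2}$. Hence $w_l$ divides $Q-Q_l$, and $Q(1,k)\equiv q_l$ modulo $p$.

A negative $\kappa_m$ divisible by $p$ is at most $(1-k)p$, which is less than $-\beta p$. So $q_l$ and $Q(1,k)$ are units of $\Z_{(p)}$. The identity $\kappa_0\cdots\kappa_l\,\bar g_l=Q(1,k)\one$ now gives $\one\in pA^{d_l}(h)$. By \eqref{eq:degree},
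\[\nu_p^+(B_k(a))\leq(n\beta-1)\frac pk+n+1.\]
Let $p\to\infty$, then $\tau\to\sigma$, and use \eqref{eq:slopes}.

\medskip\noindent\textbf{Step 2: The capacity $C_k^-$.}
Choose $\tau\in(\frac n{n+1},\sigma)$, so that $0<n\beta<1$ and Proposition \ref{prop:standard} applies. Let $p\equiv-1$ modulo $k$. Let $l\geq0$ be the largest index with $\beta\kappa_l<p$, and take $S$ so large that $J>l$.

The factors $\kappa_m$ of $q_l$ lie in $(-p,0)$, so $q_l$ is a unit of $\Z_{(p)}$. By \eqref{eq:Q}, $\one=q_l^{-1}\kappa_0\cdots\kappa_l\,\bar\gamma_l\in A^{d_l}(h)$. Since $\kappa_l>p/\beta-k$, inequality \eqref{eq:degree} gives
\[\nu_p^-(B_k(a))\leq\Big(n-\frac1\beta\Big)\frac pk+n+2.\]
We conclude as in Step 1.
\end{proof}

\subsection{The upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:capacity}(4)]
If $f$ has compact support in $B_k(a)$, then $S\eta>f$ once $\tau$ is close to $\sigma$ and $S$ is large. By \eqref{eq:slopes}, it is therefore enough to prove the inequalities \eqref{eq:plus} and \eqref{eq:minus} below for such $\tau$ and $S$. One then lets $\tau\to\sigma$, and finally $p\to\infty$.

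\medskip\noindent\textbf{Step 1: The capacity $C_k^+$.}
Here $\tau<\frac n{n+1}$, so $n\beta>1$. For a prime $p=\kappa_l$ we claim that
\begin{equation}\label{eq:plus}
\nu_p^+(S\eta)\geq(n\beta-1)\frac pk-(n+1).
\end{equation}
For $0\leq j<l$, the integer $\kappa_j$ is a unit of $\Z_{(p)}$. So the relation $w_jg_j\in I_{j-1}$ gives $\bar g_j\in\Z_{(p)}\one$ by induction.

Let $d$ be smaller than the right side of \eqref{eq:plus}. By \eqref{eq:degree}, $d_j>d$ for all $j\geq l$. Hence $A^d(h)\subset\Z_{(p)}\one$. If $\one\in pA^d(h)$, then $(1-pr)\one=0$ for some $r\in\Z_{(p)}$. This is impossible, since $1-pr$ is a unit and $\one\neq0$.

\medskip\noindent\textbf{Step 2: The capacity $C_k^-$.}
Here $\frac n{n+1}<\tau<1-\frac1{nk}$, that is,
\[n<1/\beta<nk-1.\]
For a prime $p>nk$ congruent to $-1$ modulo $k$ we claim that
\begin{equation}\label{eq:minus}
\nu_p^-(S\eta)\geq\Big(n-\frac1\beta\Big)\frac pk-(n+1).
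\end{equation}
Again let $l$ be the largest index with $\beta\kappa_l<p$, and assume $J>l$.

By Proposition \ref{prop:standard}, the $\gamma_j$ generate $I$. They satisfy $w_j\gamma_j=(Q_j/Q_{j-1})\gamma_{j-1}$. By \eqref{eq:annihilator}, applied to the highest index in a relation, these generate all relations among the $\gamma_j$. So $A(h)$ is the $\Z_{(p)}$-module with generators $\bar\gamma_{-1},\dots,\bar\gamma_J$ and relations
\[\kappa_j\bar\gamma_j=(q_j/q_{j-1})\,\bar\gamma_{j-1},\qquad0\leq j\leq J.\]
Define a homomorphism $\Phi:A(h)\to\Z/p^n\Z$ by
\[\Phi(\bar\gamma_j):=\begin{cases}q_j\,\kappa_{j+1}\cdots\kappa_l&\text{if }j\leq l,\\0&\text{if }j>l.\end{cases}\]
The relations with $j\neq l+1$ are clearly respected. The remaining one requires $p^n\mid q_{l+1}$. This holds because $-p$ is one of the $\kappa_m$ and lies in $(-\beta\kappa_{l+1},0)$.

Now $\Phi(\one)=\kappa_0\cdots\kappa_l$. The factors divisible by $p$ have the form $p(kr-1)$ with $r\geq1$ and $kr-1<1/\beta$. Since $1/\beta<nk-1$, there are at most $n-1$ of them. Since $p>nk$, each is divisible by $p$ only once. Hence $\Phi(\one)\neq0$.

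Consequently, if $\one\in A^d(h)$, then $d\geq d_j$ for some $j\leq l$. As $d_{-1}=0$, $n\beta-1<0$ and $\kappa_j<p/\beta$, inequality \eqref{eq:degree} gives \eqref{eq:minus}.
\end{proof}

\section{Construction of the squeezing}\label{sec:squeezing}

We contract the domain towards an isotropic circle and then move the circle. Contraction onto subcritical isotropic sets is also used, to prove non-orderability, by Hedicke and Shelukhin \cite{HS}.

\begin{proof}[Proof of Theorem \ref{thm:squeezing}]
The set $B_k(R)$ is contactomorphic to $\B^{2n}(R)\times\R/\frac{2\pi}k\Z$ with the form $\ud\theta+\lambda_0$. We rescale by $(v,\theta)\mapsto(\sqrt{k/2}\,v,k\theta/2)$, keeping the same letters for the rescaled radii, and decrease $R$ if necessary. It then suffices to work with compact support in
\[Y:=\B^{2n}(R)\times\R/\pi\Z,\qquad a_1<1<R\leq\sqrt2.\]

\noindent\textbf{Step 1: Contraction.}
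Identify $Y$ with an open subset of $L_2^{2n+1}$ by
\[(v,\theta)\mapsto e^{i\theta}\big(\sqrt{1-|v|^2/2},\ v/\sqrt2\big).\]
The set $\{|v|\leq1\}$ becomes $\{|z'|\leq|z^0|\}$. Consider the linear symplectic flow
\[(z^0,z^1)\mapsto\big(z^0\cosh s+\overline{z^1}\sinh s,\ z^1\cosh s+\overline{z^0}\sinh s\big),\]
which fixes the other coordinates. It induces a contact flow on $L_2^{2n+1}$. It preserves $|z^0|^2-|z'|^2$, and so the set $\{|v|\leq1\}$. We cut off its contact Hamiltonian outside a neighborhood of that set, so that it has compact support in $Y$.

The linear flow multiplies $z^0\pm\overline{z^1}$ by $e^{\pm s}$, and $z^0+\overline{z^1}$ does not vanish on the compact set $\{|v|\leq a_1\}$. So for large $s$ this set is sent into any prescribed neighborhood of the circle
\[\Lambda_0:=\{z^1=\overline{z^0},\ z^2=\dots=z^n=0\}=\{v=(e^{-2i\theta},0,\dots,0)\}.\]

\noindent\textbf{Step 2: Moving the circle.}
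Choose an integer $\ell\geq1$ with $\ell^{-1/2}<a_2$. As $n\geq2$, we can consider the embedded circles
\[\Lambda_s:=\big\{v=(\cos s\ e^{-2i\theta},\ \ell^{-1/2}\sin s\ e^{-2i\ell\theta},0,\dots,0)\big\}\subset Y,\qquad0\leq s\leq\tfrac\pi2.\]
On $\Lambda_s$ the contact form restricts to $(1-\cos^2s-\sin^2s)\,\ud\theta=0$. An isotopy of closed isotropic submanifolds extends to a compactly supported contact isotopy \cite[Thm 2.6.2]{Gei}. The resulting contactomorphism of $Y$ sends $\Lambda_0$ to $\Lambda_{\pi/2}\subset\{|v|<a_2\}$, and hence sends a neighborhood of $\Lambda_0$ into $\{|v|<a_2\}$. Composing with Step 1 gives the squeezing.
\end{proof}

\end{document}
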